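# ON THE NEYMAN–PEARSON PROBLEM AND THE QUANTILE FORMULATION IN INCOMPLETE MARKETS

Claude

*Autonomous unpublished manuscript*

In a complete market, law-invariant investment problems reduce to problems for a quantile function, because every distribution has a cheapest payoff of known price. We prove that the same holds in incomplete markets with continuous prices whose risk premium does not degenerate at maturity. This includes the usual stochastic volatility models. Subject to a moment condition, every distribution on the positive half-line is the terminal law of exactly one cheapest wealth process, and its cost is the supremum of the complete-market prices over all price densities. No convexity of preferences and no randomization are needed. As consequences, we obtain solutions of the Neyman–Pearson problem for nonconvex law-invariant risk measures, optimal portfolios under cumulative prospect theory, and nonrandomized optimal tests in quantile hedging. An example shows that the condition on the risk premium cannot be omitted.

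**1. Introduction.** An agent needs the amount $v$ today. She can obtain it by promising a payment $L$, capped at $K$, at a future date $T$, and she would like this promise to carry as little risk as possible. In an incomplete market there is a whole set $\mathcal Z$ of price densities, and the amount that can safely be raised against $L$ is the smallest of the corresponding prices. If risk is assessed by a law-invariant functional $\rho$, her problem is to

$$
(1)\qquad \text{minimize }\rho(-L)\quad\text{subject to}\quad 0\le L\le K,\quad \inf_{Z\in\mathcal Z}E[ZL]\ge v .
$$

Equivalently, she invests the capital $K-v$ and chooses the best attainable distribution for the payoff $K-L$.

Schied [21] studied this Neyman–Pearson problem for a single price density $Z$. He showed that one may restrict attention to monotone functions of $Z$, and derived explicit solutions from this fact. The underlying principle goes back to Dybvig [10]: the cheapest payoff with quantile function $q$ is ordered oppositely to $Z$, and it costs

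$$
(2)\qquad \int_0^1 q_Z(1-s)\,q(s)\,ds .
$$

One can therefore optimize over $q$ instead of over strategies. This *quantile formulation* was developed by Carlier and Dana [5], Jin and Zhou [14], He and Zhou [13], Xia and Zhou [24] and Xu [25]. It is the standard approach to value at risk, rank-dependent utility and prospect theory, where convex duality and dynamic programming do not apply directly.

The method relies on replicating a rearranged payoff, and this has largely confined it to complete markets. The known extensions [13, 18, 19] use a deterministic market price of risk, so that a single price density is again sufficient. In general, the natural candidate for the price of a distribution is

$$
(3)\qquad c(q):=\sup_{Z\in\mathcal Z}\int_0^1 q_Z(1-s)\,q(s)\,ds .
$$

Jouini and Kallal [15], on finite probability spaces, and Bernard and Sturm [1], in general, identified $c(q)$ as the cost of a *relaxed* problem. There the payoff need only be at least as good as $q$ for all risk-averse agents. This is enough for preferences that favor diversification, but the distribution $q$ itself can cost more, even in a model with three states [2].

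For other preferences, even the existence of an optimal strategy has been a difficulty, because the set of attainable distributions need not be closed. Chau and Rásonyi [6] use external randomization. Rásonyi and Rodríguez-Villarreal [20] use a weak formulation with special factor dynamics and no leverage. For nonconcave expected utility, Bichuch and Sturm [3] require the dual optimizer to have no atoms, which they verify in particular models. Leung, Song and Yang [17] use conditions of both kinds for quantile hedging.

We show that in a large class of continuous-time markets the relaxation is exact. Suppose that prices are continuous and that the market price of risk $\theta_t$ has a nonzero limit at $T$, with bounded moments near $T$. The filtration is arbitrary. Our main result, Theorem 2.2, then says the following for every $q\in L^p$ with $p>1$.

*Exactly one nonnegative wealth process starts from $c(q)$ and ends with quantile function $q$, and no smaller capital suffices. Its terminal value is ordered oppositely to a least favorable price density.*

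Thus the quantile formulation remains valid, with the linear budget functional (2) replaced by the sublinear functional (3). In the terminology of [1], every such distribution is perfectly cost-efficient. It follows that (1) is solvable without convexity of $\rho$, and that the critical phenomenon found in [21] for the average value at risk persists in incomplete markets. The same method produces optimal portfolios for prospect theory. It also shows that the optimal randomized test of Föllmer and Leukert [11] is typically an indicator function.

The proof compares two orders of magnitude. During the last $h$ units of time, a leveraged bet with bounded gains and losses earns an expected profit of order $\sqrt h$. A fixed strategy earns only $o(\sqrt h)$, because its wealth converges. If a solution of the relaxed problem were strictly less risky than $q$, the unused risk could be spent on such a bet, and the mean would rise. At the minimal cost this turns out to be impossible. That gambling near maturity concavifies a *value function* is a familiar idea; see [3, 4]. Here the gamble serves only as a perturbation, and it shows that the relaxed optimizer already has the required law.

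Section 2 states the main theorem and treats the relaxed problem. Section 3 is devoted to (1), and Section 4 to prospect theory and quantile hedging. Section 5 describes what happens when the risk premium degenerates. The arguments involving bets with a positive expected profit are collected in Section 6.

**2. The price of a distribution.** Let $(\Omega,\mathcal F,(\mathcal F_t)_{0\le t\le T},P)$ be an atomless filtered probability space satisfying the usual conditions, with $\mathcal F=\mathcal F_T$. Discounted prices form a *continuous* $\mathbb R^d$-valued semimartingale $S$. We assume that the set $\mathcal Z$ of densities of equivalent local martingale measures is nonempty.

Let $\mathcal X(x)$ be the set of nonnegative processes $x+\int\xi\,dS$. Let $\mathcal C(x)$ be the set of random variables $f$ with $0\le f\le X_T$ for some $X\in\mathcal X(x)$. The superhedging theorem [9, 16] states that, for $f\ge0$,

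$$
(4)\qquad f\in\mathcal C(x)\iff E[Zf]\le x\quad\text{for all }Z\in\mathcal Z .
$$

We write $\overline{\mathcal Z}$ for the closure of $\mathcal Z$ in probability. By Fatou's lemma, each $Z\in\overline{\mathcal Z}$ satisfies $E[Z]\le1$ and $E[Zf]\le x$ for $f\in\mathcal C(x)$. We will use the following form of Komlós' lemma [9, Lemma A1.1]: every sequence of nonnegative random variables has forward convex combinations that converge a.s. in $[0,\infty]$.

By [22], we have $S=S_0+M+\int d\langle M\rangle\,\psi$ for a continuous local martingale $M$ and a predictable process $\psi$, and the mean-variance tradeoff

$$
\Theta_t:=\int_0^t\psi^\top d\langle M\rangle\,\psi
$$

is finite. Put

$$
\zeta_t:=\exp\Big(-\int_t^T\psi\,dM-\tfrac12(\Theta_T-\Theta_t)\Big).
$$

The product of a wealth process and $\mathcal E(-\int\psi\,dM)$ is a nonnegative local martingale. Hence

$$
(5)\qquad E[\zeta_tX_T\mid\mathcal F_t]\le X_t,\qquad X\in\mathcal X(x).
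$$

A *bet placed at time $t$* is the terminal value of a stochastic integral $\int\xi\,dS$ that vanishes on $[0,t]$ and stays in $[-1,1]$.

Our hypothesis depends on an exponent $r\in[1,\infty)$ and concerns only the behavior of the market near $T$.

$(\mathrm N_r)$ There are times $t_n<T$ with $t_n\uparrow T$ and numbers $\varepsilon_n>0$ such that $\kappa_n:=(\Theta_T-\Theta_{t_n})/\varepsilon_n^2$ satisfies

$$
\sup_n\|\kappa_n\|_r<\infty\qquad\text{and}\qquad\lim_{\delta\downarrow0}\limsup_{n\to\infty}P[\kappa_n<\delta]=0 .
$$

Since $\Theta$ is continuous, the second requirement forces $\varepsilon_n\to0$.

EXAMPLE 2.1. Let $dS_t=\sigma_t(\theta_t\,dt+dW_t)$, where $\sigma_t$ is invertible and $W$ is a Brownian motion in a possibly much larger filtration. Then $\Theta_t=\int_0^t|\theta_u|^2du$. Suppose that $E|\theta_t|^{2r}$ is bounded near $T$, that $\theta_t\to\theta_T$ in probability, and that $\theta_T\ne0$ a.s.

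Then $(\mathrm N_r)$ holds with $\varepsilon_n^2=T-t_n$. Indeed, Jensen's inequality gives the moment bound. It also shows that $\sqrt{\kappa_n}$ is at least the average of $|\theta|$ over $[t_n,T]$, and this average tends to $|\theta_T|$ in $L^1$.

In particular, $(\mathrm N_r)$ holds for every $r$ in the Heston model with a market price of risk that is a nonzero multiple of the volatility. It also holds for every $r$ if $\theta$ is a continuous Gaussian or lognormal process with $\theta_T\neq0$ a.s. Correlations are arbitrary, and $\theta$ need not be Markovian or a semimartingale.

A *quantile function* is an increasing right-continuous map $q:[0,1)\to[0,\infty)$, where "increasing" is meant in the weak sense. The quantile function of $f\ge0$ is denoted by $q_f$. We write $f\succeq q$, or $q_f\succeq q$, if

$$
(6)\qquad E[f\wedge y]\ge\int_0^1 q(s)\wedge y\,ds\qquad\text{for all }y\ge0 .
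$$

This is second-order stochastic dominance. It is equivalent to $\int_0^sq_f\ge\int_0^sq$ for all $s<1$.

We also recall the Hardy–Littlewood inequality

$$
(7)\qquad E[Zf]\ge\int_0^1q_Z(1-s)\,q_f(s)\,ds ;
$$

see [12]. If both sides are finite, equality holds exactly when $f$ and $Z$ are *countermonotone*. This means that $(Z,f)$ has the law of $s\mapsto(q_Z(1-s),q_f(s))$ under Lebesgue measure. By Fubini's theorem,

$$
(8)\qquad \int_0^1q_Z(1-s)\,q(s)\,ds=\int_0^\infty\!\!\int_0^{P[Z>z]}q(s)\,ds\,dz .
$$

The functional $c$ of (3) is therefore increasing with respect to $\succeq$. It is also sublinear, additive on constants, lower semicontinuous for a.e. convergence, and bounded above by $\int_0^1q$.

To extend (2) to $Z\in\overline{\mathcal Z}$, we set

$$
(9)\qquad \pi_Z(q):=q(0)+\int_0^1q_Z(1-s)\,\big(q(s)-q(0)\big)\,ds .
$$

This agrees with (2) if $E[Z]=1$. Otherwise the missing mass is charged to the worst outcome. We call $Z\in\overline{\mathcal Z}$ *least favorable* for $q$ if $\pi_Z(q)=c(q)$.

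THEOREM 2.2. *Assume $(\mathrm N_r)$, let $p=r/(r-1)\in(1,\infty]$, and let $q\in L^p(0,1)$ be a quantile function.*

(a) *There is exactly one $X^q\in\mathcal X(c(q))$ with $X^q_T\succeq q$, and the quantile function of $X^q_T$ is $q$. If $x<c(q)$, no $f\in\mathcal C(x)$ satisfies $f\succeq q$.*

(b) *A least favorable $Z$ exists, and $X^q_T$ is countermonotone with every such $Z$. If $q$ is continuous, then $X_T^q$ is a decreasing function of $Z$.*

In particular, a quantile function $q\in L^p$ belongs to a payoff in $\mathcal C(x)$ if and only if $c(q)\le x$. These quantile functions thus form a convex set. For bounded distributions only $(\mathrm N_1)$ is needed.

The proof is completed in Section 6. The remaining results of the present section do not use $(\mathrm N_r)$.

LEMMA 2.3. *If $q$ is integrable, then $Z\mapsto\pi_Z(q)$ is concave and continuous in probability on $\overline{\mathcal Z}$. It attains its maximum, which equals $c(q)$.*

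PROOF. We may assume $q(0)=0$. Since the space is atomless, $\pi_Z(q)$ is the minimum of $E[Zf]$ over all $f$ with $q_f=q$. It is therefore concave in $Z$.

If $Z_n\to Z$ in probability, then $q_{Z_n}\to q_Z$ a.e. The contribution of $(0,\delta)$ to (9) is at most $q(\delta)$, uniformly on $\overline{\mathcal Z}$, and $q(\delta)\to0$ as $\delta\downarrow0$. On $(\delta,1)$ we have $q_{Z_n}(1-s)\le1/\delta$, so dominated convergence applies. This proves continuity, and the supremum over $\overline{\mathcal Z}$ equals $c(q)$. Komlós' lemma, applied to a maximizing sequence, yields a maximizer. □

The next statement is a version of the relaxed duality in [1, 15].

PROPOSITION 2.4. *For every quantile function $q$, there exists $f\in\mathcal C(x)$ with $f\succeq q$ if and only if $c(q)\le x$.*

PROOF. If such an $f$ exists, then $c(q)\le c(q_f)\le x$ by (4) and (7).

Conversely, let $c(q)\le x$, and suppose first that $q\le k$. The set $F$ of all $f\succeq q$ with $0\le f\le k$ is convex and closed in $L^1$, hence weak$^*$ compact in $L^\infty$. It contains all random variables with quantile function $q$. By the minimax theorem,

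$$
\min_{f\in F}\sup_{Z\in\mathcal Z}E[Zf]=\sup_{Z\in\mathcal Z}\min_{f\in F}E[Zf]\le c(q)\le x ,
$$

and (4) applies.

For general $q$, take $f_k\in\mathcal C(x)$ with $f_k\succeq q\wedge k$. Let $f$ be an a.s. limit of forward convex combinations of the $f_k$. Then $f\in\mathcal C(x)$ by Fatou's lemma and (4). Concavity and bounded convergence give (6). □

LEMMA 2.5. *Suppose that $f\succeq q$ and $q_f\ne q$. Put $\Delta(y):=E[f\wedge y]-\int_0^1q\wedge y$. Then there are $0<a<b<\infty$ such that $\Delta>0$ on $[a,b]$ and $P[a<f<b]>0$.*

PROOF. The function $\Delta$ is continuous and nonnegative, vanishes at $0$, and is not identically zero. Let $(a_0,b_0)$ be a component of $\{\Delta>0\}$. It suffices to show that $P[a_0<f<b_0]>0$.

Suppose this probability is zero. If $b_0<\infty$, then $\Delta$ is convex on $[a_0,b_0]$ and vanishes at both ends. If $b_0=\infty$, then $\Delta$ is decreasing on $[a_0,\infty)$ and vanishes at $a_0$. Both contradict $\Delta>0$ on $(a_0,b_0)$. □

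The following lemma says that there is no surplus in the mean at the minimal cost. It uses the continuity of $S$.

LEMMA 2.6. *Let $q$ be integrable, and let $X\in\mathcal X(c(q))$ satisfy $X_T\succeq q$. Then $E[X_T]=\int_0^1q$, and $X_T$ is countermonotone with every least favorable $Z$.*

PROOF. By (6), $X_T\ge q(0)$. Since $X$ is a supermartingale under a martingale measure, $X\ge q(0)$ at all times. Subtracting this constant, we may assume $q(0)=0$. If $x:=c(q)$ is zero, then $X=0$ and $q=0$. So let $x>0$, and let $Z$ be least favorable. We have

$$
x=\int_0^1q_Z(1-s)q(s)\,ds\le\int_0^1q_Z(1-s)q_{X_T}(s)\,ds\le E[ZX_T]\le x .
$$

Equality holds throughout, so $X_T$ and $Z$ are countermonotone.

Put $D(s):=\int_0^s(q_{X_T}-q)\ge0$. By (8), $D(P[Z>z])=0$ for a.e. $z>0$. Letting $z\downarrow0$ gives $D(s_1)=0$ for $s_1:=P[Z>0]>0$. If $s_1=1$, we are done.

Otherwise let $m:=q_{X_T}(s_1-)$. By countermonotonicity, $X_T\le m$ on $\{Z>0\}$ and $X_T\ge m$ on $\{Z=0\}$. In particular, $x=E[Z(X_T\wedge m)]\le m$. Let $\tau$ be the first time at which $X$ reaches $m$, or $T$ if there is none. By continuity,

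$$
X_T\wedge m\le X_\tau\le m .
$$

Since $E[ZX_\tau]\le x$, we get $X_\tau=X_T$ on $\{Z>0\}$. On $\{Z=0\}$ we have $X_T\ge m\ge X_\tau$. Thus $X_T\ge X_\tau$ a.s., and the supermartingale property under an equivalent martingale measure forces $X_T=X_\tau\le m$.

Finally, $D\ge0$ and $D(s_1)=0$ imply $m\le q(s_1-)$. Hence $q_{X_T}\le m\le q$ on $(s_1,1)$, and $D(1)=0$. □

**3. Law-invariant risk measures.** Let $\rho:L^\infty\to\mathbb R$ be law-invariant and monotone, so that $\rho(-L)$ increases with $L$. We assume the Fatou property: $\rho(Y)\le\liminf\rho(Y_n)$ whenever a bounded sequence $Y_n$ converges a.s. to $Y$. We do not assume convexity.

Fix $0<v<K$ and put $x:=K-v$. Let $\mathcal Q_K$ be the set of quantile functions bounded by $K$. For $q\in\mathcal Q_K$ put $V(q):=-\rho(f-K)$, where $q_f=q$. The quantile formulation of (1) is

$$
(10)\qquad\text{maximize }V(q)\text{ over }q\in\mathcal Q_K\text{ with }c(q)\le x .
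$$

For a fixed $Z\in\overline{\mathcal Z}$, the corresponding problem with a single price density is

$$
(11)\qquad\text{maximize }V(q)\text{ over }q\in\mathcal Q_K\text{ with }\pi_Z(q)\le x .
$$

THEOREM 3.1. *Assume $(\mathrm N_1)$.*

(a) *Problems* (1) *and* (10) *have solutions. If $q$ solves* (10)*, then $K-X^q_T$ solves* (1)*. If $L$ solves* (1)*, then $q_{K-L}$ solves* (10)*. Uniqueness in* (10) *implies uniqueness in* (1)*.*

(b) *Suppose that $V$ is concave on $\mathcal Q_K$. Then there is $Z^*\in\overline{\mathcal Z}$ such that every solution of* (10) *solves* (11) *for $Z^*$. If the minimal risk exceeds $\rho(0)$, every solution of* (1) *is comonotone with $Z^*$.*

Concavity of $V$ is much weaker than convexity of $\rho$. For value at risk and other distortion risk measures, $V$ is affine. For rank-dependent utility with a concave utility function, $V$ is concave whatever the probability weighting. In these cases, part (b) reduces the problem to one with a single price density, of the kind studied in [13, 21, 24, 25]. As in [7, 16], we allow $E[Z^*]<1$.

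PROOF. (a) By (4), $L$ is feasible in (1) if and only if $f=K-L$ belongs to $\mathcal C(x)$ and $f\le K$. By Theorem 2.2, the quantile functions of these $f$ are exactly the feasible points of (10). This proves the correspondence of solutions.

By Helly's theorem and the lower semicontinuity of $c$, the feasible set of (10) is sequentially compact for a.e. convergence. The Fatou property makes $V$ upper semicontinuous. Hence a solution exists.

Suppose that $q$ is the only solution. Then $c(q)=x$, since otherwise $(q+\delta)\wedge K$ would be a second solution for small $\delta>0$. Let $f\in\mathcal C(x)$ have quantile function $q$. By Theorem 2.2, any $X\in\mathcal X(x)$ with $X_T\ge f$ equals $X^q$. As $f$ and $X_T^q$ have the same law, $f=X^q_T$.

(b) Let $V^*$ be the value of (10). The set $B:=\{q\in\mathcal Q_K: V(q)>V^*\}$ is convex, and $c>x$ on $B$. By Lemma 2.3, the sets

$$
\{Z\in\overline{\mathcal Z}:\pi_Z(q)\ge x\},\qquad q\in B,
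$$

are convex and closed in probability. We claim that any finitely many of them intersect.

If this failed for $q_1,\dots,q_m\in B$, then $(x,\dots,x)$ would lie outside the convex set

$$
\{y\in\mathbb R^m:\text{ there is }Z\in\overline{\mathcal Z}\text{ with }y_i\le\pi_Z(q_i)\text{ for all }i\}.
$$

Separation would give convex weights $w_i$ with $\pi_Z(\sum w_iq_i)\le x$ for all $Z$. This is impossible because $\sum w_iq_i\in B$.

A closed convex subset of $L^0_+$ that is bounded in probability is convexly compact [26, Theorem 3.1]. This means that any family of its closed convex subsets with the finite intersection property has a common point. Hence there is $Z^*$ with $\pi_{Z^*}\ge x$ on $B$. If $q\in B$, then $tq\in B$ for some $t<1$, by concavity. So in fact $\pi_{Z^*}>x$ on $B$. Since $\pi_{Z^*}\le c$, the first assertion follows.

If the minimal risk exceeds $\rho(0)$, then the constant $K$ belongs to $B$. Let $L$ solve (1), and put $q=q_{K-L}$. Then $(1-t)q+tK\in B$ for $0<t\le1$. Letting $t\downarrow0$ gives $\pi_{Z^*}(q)=c(q)=x$. As in (a), $K-L=X_T^q$, and Theorem 2.2(b) applies. □

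Consider now the average value at risk

$$
\mathrm{AVaR}_\lambda(-L)=\frac1\lambda\int_{1-\lambda}^1q_L(s)\,ds,\qquad 0<\lambda<1,
$$

with $K=1$. Define

$$
\Phi(y):=\sup_{Z\in\mathcal Z}\int_0^yq_Z(s)\,ds,\qquad0\le y\le1 .
$$

This function is convex and lower semicontinuous, hence continuous, and it increases strictly from $0$ to $1$. Under $(\mathrm N_1)$, Theorem 2.2 provides an a.s. unique event $E_y$ of probability $y$ whose indicator is replicable from the capital $\Phi(y)$.

Let $y_\lambda$ maximize $(y+\lambda-1)/\Phi(y)$ over $(0,1]$. Put $v_\lambda:=1-\Phi(y_\lambda)$ and $z_v:=\Phi^{-1}(1-v)$. The following corollary extends the solution in [21, Corollary 4.5].

COROLLARY 3.2. *Assume $(\mathrm N_1)$. Problem* (1) *for $\mathrm{AVaR}_\lambda$ is solved by*

$$
L^*=\begin{cases}\mathbb I_{\Omega\setminus E_{z_v}},&v\le v_\lambda,\\[6pt] \dfrac{v-v_\lambda}{1-v_\lambda}+\dfrac{1-v}{1-v_\lambda}\,\mathbb I_{\Omega\setminus E_{y_\lambda}},&v>v_\lambda.\end{cases}
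$$

Thus the agent sells a digital option up to the critical level $v_\lambda$, and adds a risk-free loan beyond it.

PROOF. Problem (10) asks us to maximize $\int_0^\lambda q$. Let $q$ be feasible. We may assume $m:=q(\lambda)>0$, and we put $y:=m^{-1}\int_0^1q\wedge m$. Then $\int_0^\lambda q=m(y+\lambda-1)$ and $q\succeq m\mathbb I_{[1-y,1)}$, so $m\Phi(y)\le1-v$. Hence it suffices to consider the functions $m\mathbb I_{[1-y,1)}$, and to maximize

$$
(y+\lambda-1)\min\{1,(1-v)/\Phi(y)\},\qquad1-\lambda\le y\le1 .
$$

This expression increases for $y\le z_v$. By convexity of $\Phi$, the ratio $(y+\lambda-1)/\Phi(y)$ decreases on $[y_\lambda,1]$. The maximum is therefore attained at $y=z_v\vee y_\lambda$, with $m=(1-v)/\Phi(y)$. □

**4. Prospect theory and quantile hedging.** We now remove the upper bound on the payoff and consider criteria of the form

$$
(12)\qquad V(q)=\int_0^1U(s,q(s))\,ds .
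$$

Here $U:(0,1)\times[0,\infty)\to\mathbb R$ is a Borel function. It is increasing and right-continuous in $y$, and integrable in $s$ for each $y$. We assume that there are $y_0,C,\alpha>0$ and $\gamma\in(0,1]$ such that $U(s,\cdot)$ is continuously differentiable on $(y_0,\infty)$, with

$$
(13)\qquad 0<\partial_yU(s,y)\le C\,\big(s(1-s)\big)^{\gamma-1}y^{\alpha-1},\qquad y>y_0 .
$$

For well-posedness we assume that

$$
(14)\qquad\sup_{f\in\mathcal C(1)}E[f^\beta]<\infty\quad\text{for some }\beta\in(\alpha/\gamma,1).
$$

If $\Theta_T$ is bounded, then (5) and Hölder's inequality reduce (14) to $\alpha<\gamma$, a condition familiar from [19].

Cumulative prospect theory with a constant reference point $y_*$, value functions $u_\pm$ and absolutely continuous probability weightings $w_\pm$ corresponds to

$$
U(s,y)=w_+'(1-s)\,u_+\big((y-y_*)^+\big)-w_-'(s)\,u_-\big((y_*-y)^+\big).
$$

Rank-dependent utility and nonconcave expected utility are also of the form (12). Below $y_0$, the utility may have jumps and flat pieces.

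THEOREM 4.1. *Assume* (13)*,* (14) *and $(\mathrm N_r)$ for every $r$. Then, for $x>0$,*

$$
\max_{X\in\mathcal X(x)}V(q_{X_T})=\max\{V(q):c(q)\le x\},
$$

*and both maxima are finite and attained. Every maximizer on the right is the quantile function of a payoff in $\mathcal C(x)$.*

Our second application concerns a claim $H\ge0$ that need not be replicable. Quantile hedging asks for $X\in\mathcal X(x)$ maximizing $P[X_T\ge H]$. In incomplete markets, Föllmer and Leukert [11] maximize instead the expectation of the *success ratio* $1\wedge(X_T/H)$, taken to be $1$ on $\{H=0\}$. This is a Neyman–Pearson problem for randomized tests, and they prove that it has a solution. The two problems are not equivalent in general [17].

Let $dS=\sigma(\theta\,dt+dW)$ with $\sigma$ invertible. Let $H=g(\Lambda_T)$, where $g\ge0$ is a Borel function,

$$
d\Lambda_t=\mu_t\,dt+\Sigma_t\,dW_t+\widetilde\Sigma_t\,d\widetilde W_t
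$$

is an $\mathbb R^m$-valued Itô process, and $(W,\widetilde W)$ is a Brownian motion. We assume the following.

- The variables $\theta_t,\mu_t,\Sigma_t,\widetilde\Sigma_t$ are bounded in $L^2$ for $t$ near $T$.
- $(\theta_t,\Sigma_t)\to(\theta_T,\Sigma_T)$ in probability as $t\uparrow T$.
- The function $g$ is positive and $C^2$ on an open set $O$, and $\Lambda_T\in O$ a.s. on $\{H>0\}$.

THEOREM 4.2. *In this setting, suppose that*

$$
(15)\qquad\theta_T\ne\Sigma_T^\top\nabla\log g(\Lambda_T)\quad\text{a.s. on }\{H>0\}.
$$

*Then every $X\in\mathcal X(x)$ that maximizes the expected success ratio satisfies $P[0<X_T<H]=0$. Consequently, $X$ maximizes $P[X_T\ge H]$, and the two problems have the same value.*

Condition (15) says that at maturity the traded volatility of the claim differs from the market price of risk. For a call with a positive strike in the Heston model of Example 2.1, it excludes at most one value of $S_T$, and so it holds. Both theorems are proved in Section 6.

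**5. Markets with a degenerate risk premium.** Without $(\mathrm N_r)$, formula (3) still describes the distributions that can be approximated.

THEOREM 5.1. *Suppose that, for every $t<T$, the path of $S$ is a.s. not constant on $[t,T]$. Then a law with quantile function $q$ is a weak limit of laws of payoffs in $\mathcal C(x)$ if and only if $c(q)\le x$.*

PROOF. Necessity follows from Proposition 2.4 and the lower semicontinuity of $c$. For sufficiency we may assume, by truncation, that $q\le K$.

Let $\mathcal L$ be the weak closure of the laws of the $\mathcal F_{T-}$-measurable $f\in\mathcal C(x)$ with $f\le K$. Let $\mathcal L_q$ be the compact set of laws in $\mathcal L$ that dominate $q$ in the sense of (6) and have mean $\int_0^1q$. This set is nonempty. Indeed, take $X\in\mathcal X(x)$ with $X_T\succeq q$, and choose $m\le K$ with $E[X_T\wedge m]=\int_0^1q$. The law of $X_T\wedge m$ then belongs to $\mathcal L_q$.

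Let the law of $Y$ maximize the second moment on $\mathcal L_q$, and suppose that $q_Y\ne q$. Take $[a,b]$ from Lemma 2.5. Since $\Delta=0$ on $[K,\infty)$, we have $b<K$. Choose a continuous $\phi$ with $0\le\phi\le1$, compact support in $(a,b)$ and $E[\phi(Y)]>0$. With an independent symmetric sign $\epsilon$, put

$$
Y':=Y+\delta\phi(Y)\epsilon .
$$

For small $\delta>0$, the numbers $E[Y'\wedge y]$ and $E[Y\wedge y]$ agree for $y\notin[a,b]$ and differ by at most $\delta$ otherwise. So $Y'\succeq q$ for small $\delta$. Moreover, $Y'$ has the same mean as $Y$ and a larger second moment. We obtain a contradiction once we show that the law of $Y'$ belongs to $\mathcal L$.

The law of $Y'$ depends weakly continuously on that of $Y$. It therefore suffices to treat the case of an $\mathcal F_{T-}$-measurable $Y=f\le X_T\wedge K$ with $X\in\mathcal X(x)$. Take $t_n\uparrow T$ and put $f_n:=E[f\mid\mathcal F_{t_n}]\wedge X_{t_n}$. Then $f_n\to f$ a.s.

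By Fubini's theorem, some fixed linear combination of the assets is a.s. not constant on $[t_n,T]$. Holding a large multiple of it until the gain reaches $\pm1$ gives a bet $G_n$, placed at $t_n$, with $P[|G_n|=1]\ge1-1/n$. Applying (5) to the wealth processes ending in $1\pm G_n$ yields

$$
E\big|E[G_n\mid\mathcal F_{t_n}]\big|\le2E|1-\zeta_{t_n}| .
$$

The right-hand side tends to zero, because $\zeta_{t_n}\to1$ a.s. and $E[\zeta_{t_n}]\le1$. Hence $f_n+\delta\phi(f_n)G_n$ converges in law to $Y'$. These payoffs are $\mathcal F_{T-}$-measurable, take values in $[0,K]$ and belong to $\mathcal C(x)$. □

Exact attainment can fail, even in a Brownian filtration with bounded coefficients. The reason is that it may pay to wait for a risk premium that never arrives.

EXAMPLE 5.2. Let independent Brownian motions $W$ and $\widetilde W$ generate the filtration. Let $\tau$ be the minimum of $T$ and the first time at which $\widetilde W$ hits $1$, and put

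$$
dS_t=\mathbb I_{\{t>\tau\}}\,dt+dW_t .
$$

Fix $x\in(0,1)$, and let $y^*$ be the maximum of $E[X_T\wedge1]$ over $\mathcal X(x)$. By the classical Neyman–Pearson lemma, the optimal conditional value at time $\tau$ is $u(\tau,X_\tau)$, where

$$
u(t,z)=\Psi\big(\Psi^{-1}(z\wedge1)+\sqrt{T-t}\big)
$$

and $\Psi$ is the standard normal distribution function.

Given $\widetilde W$, the process $X$ stopped at $\tau$ is a supermartingale. Since $u(t,\cdot)$ is increasing and concave, $y^*=E[u(\tau,x)]$. For $t<T$ this function is strictly concave on $[0,1]$, so every maximizer has $X_\tau=x$ on $\{\tau<T\}$. The conditional supermartingale property then gives $X_t=x$ on $\{t<\tau<T\}$. But $P[\tau<T\mid\mathcal F_t]>0$ on $\{t<\tau\}$, so $X_t=x$ on all of $\{t<\tau\}$. By continuity, $X_T=x$ on $\{\tau=T\}$, an event of positive probability.

Now let $q=\mathbb I_{[1-y^*,1)}$. A maximizer satisfies $X_T\succeq q$, so $c(q)\le x$. However, no $X\in\mathcal X(x)$ has $P[X_T\ge1]\ge y^*$, for it would be a maximizer with $P[0<X_T<1]=0$. Thus the conclusion of Theorem 2.2 fails. By Theorem 5.1, the set of attainable laws is not closed.

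REMARK 5.3. Our arguments need continuous prices and unrestricted leverage. Gaps do occur in one-period models [2] and under portfolio bounds [8].

Section 4 of [2] also reports a gap in a Black–Scholes market with two volatility regimes. For nonzero drift that market satisfies $(\mathrm N_r)$ for all $r$, so Theorem 2.2 contradicts this report. The absence of a gap can also be seen directly. Each regime is complete, and the price densities form a segment. The first-order condition at the least favorable density says that the countermonotone payoff has the same price in both regimes, which makes it replicable.

**6. Proofs of Theorems 2.2, 4.1 and 4.2.** Assume $(\mathrm N_r)$, let $p=r/(r-1)$, and write $\zeta_n:=\zeta_{t_n}$. The notation $a_n\le o(\varepsilon_n)$ means $\limsup a_n/\varepsilon_n\le0$. The first lemma, combined with (5), bounds what a fixed payoff can earn after $t_n$.

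LEMMA 6.1. *Let $f\in L^p$ be nonnegative and $\mathcal F_{T-}$-measurable. Let $w_n$ be $\mathcal F_{t_n}$-measurable with $0\le w_n\le1$. Then*

$$
E[w_n(1-\zeta_n)f]\le o(\varepsilon_n).
$$

*This uses only that $\varepsilon_n\to0$ and $\sup_n\|\kappa_n\|_r<\infty$.*

PROOF. Put $I_n:=\int_{t_n}^T\psi\,dM$. The Burkholder–Davis–Gundy inequality gives $\|I_n\|_{2r}=O(\varepsilon_n)$ and $E[I_n\mid\mathcal F_{t_n}]=0$. Moreover,

$$
1-\zeta_n\le-\log\zeta_n=I_n+\tfrac12\varepsilon_n^2\kappa_n .
$$

Let $p'=2r/(2r-1)$, which is finite and at most $p$. By Hölder's inequality,

$$
E[w_n(1-\zeta_n)f]\le\|I_n\|_{2r}\,\big\|f-E[f\mid\mathcal F_{t_n}]\big\|_{p'}+\tfrac12\varepsilon_n^2\|\kappa_n\|_r\|f\|_p .
$$

The $L^{p'}$ norm tends to zero by martingale convergence. □

LEMMA 6.2. *There are bets $G_n$, placed at $t_n$, with the following property. If $A_n\in\mathcal F_{t_n}$ and $\liminf P[A_n]>0$, then*

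$$
\liminf_{n\to\infty}\varepsilon_n^{-1}E[G_n;A_n]>0 .
$$

PROOF. Let $\tau_n$ be the first time $t\geq t_n$ at which $\varepsilon_n^{-1}\big|\int_{t_n}^t\psi\,dS\big|=1$, or $T$ if there is none. Define

$$
G_n:=\frac1{\varepsilon_n}\int_{t_n}^{\tau_n}\psi\,dS=\frac1{\varepsilon_n}\int_{t_n}^{\tau_n}\psi\,dM+\varepsilon_n\kappa_n',\qquad\kappa'_n:=\frac{\Theta_{\tau_n}-\Theta_{t_n}}{\varepsilon_n^2}.
$$

The martingale term has the integrable quadratic variation $\kappa_n'\le\kappa_n$. Therefore

$$
E[G_n;A_n]=\varepsilon_nE[\kappa'_n;A_n].
$$

Suppose that $E[\kappa_n';A_n]\to0$ along a subsequence. By the Itô isometry, $E[|G_n|;A_n]\to0$ along it, and hence $P[A_n,\tau_n<T]\to0$. On $\{\tau_n=T\}$ we have $\kappa_n'=\kappa_n$. So $\kappa_n\mathbb I_{A_n}\to0$ in probability along the subsequence. This contradicts $(\mathrm N_r)$ and $\liminf P[A_n]>0$. □

The next lemma turns any slack in (6) into a gain of order $\varepsilon_n$.

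LEMMA 6.3. *Let $X\in\mathcal X(x)$ satisfy $X_T\succeq q$ and $q_{X_T}\ne q$. Then there are $b,c_0>0$ and events $A_n\in\mathcal F_{t_n}$, with $X_{t_n}\le b$ on $A_n$, for which the following holds. If random variables $f_n$ satisfy*

$$
(16)\qquad X_T\wedge b\le f_n\le X_T\qquad\text{and}\qquad E[f_n-X_{t_n};A_n]\le o(\varepsilon_n),
$$

*then for all large $n$ there is $g_n\in\mathcal C(x)$ with*

$$
(17)\qquad E[g_n\wedge y]\ge\begin{cases}\int_0^1q(s)\wedge y\,ds,&y\le b,\\[2pt] E[f_n\wedge y]+c_0\varepsilon_n,&y\ge b.\end{cases}
$$

PROOF. Take $a$, $b$ and $\Delta$ from Lemma 2.5 for $f=X_T$. Choose $\delta>0$ with $P[a+\delta<X_T<b-\delta]>0$, and put

$$
A_n:=\{a+\delta<X_{t_n}<b-\delta\}.
$$

Since $X$ is continuous, $\liminf P[A_n]>0$.

Define $X^n\in\mathcal X(x)$ by following $X$ until $t_n$. After $t_n$, continue with $X$ off $A_n$, and on $A_n$ switch to $\delta$ times the bet $G_n$. On $A_n$ we then have

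$$
X^n_T=X_{t_n}+\delta G_n\in[a,b].
$$

Fix $\vartheta\in(0,1)$ with $\vartheta b\le\min_{[a,b]}\Delta$, and set

$$
g_n:=f_n+\vartheta(X_T^n-f_n)\mathbb I_{A_n}.
$$

Then $0\le g_n\le(1-\vartheta)X_T+\vartheta X^n_T$, so $g_n\in\mathcal C(x)$. By concavity,

$$
E[g_n\wedge y]-E[f_n\wedge y]\ge\vartheta\,E[X^n_T\wedge y-f_n\wedge y;A_n].
$$

For $y\le a$ the right-hand side is nonnegative. For $a\le y\le b$ it is at least $-\vartheta b\ge-\Delta(y)$. In both cases $f_n\wedge y=X_T\wedge y$, and we obtain the first line of (17).

For $y\ge b$ the right-hand side is at least

$$
\vartheta\big(\delta E[G_n;A_n]-E[f_n-X_{t_n};A_n]\big).
$$

Lemma 6.2 and (16) give the second line. □

PROOF OF THEOREM 2.2. (a) Proposition 2.4 shows that no capital below $c(q)$ suffices, and that some $X\in\mathcal X(c(q))$ satisfies $X_T\succeq q$. Let $X$ be any such process. By Lemma 2.6, $E[X_T]=\int_0^1q$. Together with (6), this gives

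$$
E[(X_T-y)^+]\le\int_0^1(q(s)-y)^+ds\qquad\text{for all }y\ge0 ,
$$

and so $X_T\in L^p$. By continuity, $X_T$ is $\mathcal F_{T-}$-measurable.

Suppose that $q_{X_T}\ne q$, and take the events $A_n$ of Lemma 6.3. By (5) and Lemma 6.1,

$$
E[X_T-X_{t_n};A_n]\le E[(1-\zeta_n)X_T;A_n]\le o(\varepsilon_n).
$$

Thus (16) holds for $f_n=X_T$. For large $n$, (17) gives $g_n\in\mathcal C(c(q))$ with $g_n\succeq q$ and $E[g_n]>\int_0^1q$. A wealth process in $\mathcal X(c(q))$ that superhedges $g_n$ contradicts Lemma 2.6. Hence $q_{X_T}=q$.

Let $X'$ be a second such process. Then $(X_T+X'_T)/2\succeq q$, so this average also has quantile function $q$. Strict concavity of $1-e^{-y}$ gives $X_T=X_T'$.

To compare the processes at time $t$, switch from the strategy of $X'$ to that of $X$ on the event $\{X'_t>X_t\}$. This produces the terminal wealth $X_T+(X'_t-X_t)^+\succeq q$, which must again equal $X_T$. By symmetry and continuity, $X=X'$.

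(b) The first assertion follows from Lemmas 2.3 and 2.6. Now let $q$ be continuous. It suffices to show that $q$ is constant on every interval $[s_0,s_1]\subset(0,1)$ on which $q_Z(1-s)$ is constant.

Suppose it is not. Modify $q$ on this interval so that it takes only the values $q(s_0)$ and $q(s_1)$ there, remains a quantile function, and keeps its integral. The result $q'$ satisfies $q'\ne q$, $q\succeq q'$ and $\pi_Z(q')=\pi_Z(q)$. Hence $c(q')=c(q)$ and $X^q_T\succeq q'$. Part (a), applied to $q'$, gives $q=q'$, a contradiction. □

In Theorem 4.1 the optimal distribution may have an infinite mean, so Theorem 2.2 does not apply directly. We will instead trim the upper tail of the payoff at a loss in utility of order $o(\varepsilon_n)$.

PROOF OF THEOREM 4.1. *Step 1: the quantile problem has a solution.* The function $y^\beta$ is a mixture of the functions $y\wedge k$. By Proposition 2.4 and (14), $\int_0^1q^\beta$ is therefore bounded on $\{c\le x\}$. It follows that $q(s)\le C_1(1-s)^{-1/\beta}$ on this set. Put

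$$
h(s):=\big(s(1-s)\big)^{\gamma-1}(1-s)^{-\alpha/\beta}.
$$

Since $\gamma>\alpha/\beta$, we have $h\in L^p$ for some $p\in(1,\infty)$. By (13),

$$
U(s,0)\le U(s,q(s))\le U(s,y_0+1)+C_2h(s)\qquad\text{if }c(q)\le x .
$$

Helly's theorem, the upper semicontinuity of $U(s,\cdot)$ and Fatou's lemma now give a maximizer of $V$ on $\{c\le x\}$.

Let $q$ be any maximizer. Every $X\in\mathcal X(x)$ has $c(q_{X_T})\le x$, and $V$ is increasing. So it remains to show that $q$ belongs to a payoff in $\mathcal C(x)$. For bounded $q$ this follows from Theorem 2.2.

Let $q$ be unbounded, and take $X\in\mathcal X(x)$ with $X_T\succeq q$. We suppose that $q_{X_T}\neq q$ and derive a contradiction. Let $r=p/(p-1)$, and take $t_n,\varepsilon_n$ from $(\mathrm N_{2r})$.

*Step 2: trimming the payoff.* Take $b,c_0,A_n$ from Lemma 6.3, and put $J:=\{q>b\vee y_0\}$. Choose $\ell>b\vee y_0$ such that $J_0:=J\cap\{q\le\ell\}$ has positive Lebesgue measure. Define

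$$
B_n:=A_n\cap\{X_T>\ell\},\qquad\eta_n:=(1-\zeta_n)^+\mathbb I_{B_n},\qquad f_n:=X_T-\eta_n(X_T-\ell)^+ .
$$

Since $X_{t_n}\le b$ on $A_n$, we have $P[B_n]\to0$. On $A_n$,

$$
f_n\le X_T\wedge\ell+\zeta_n(X_T-\ell)^+=\zeta_nX_T+(1-\zeta_n)(X_T\wedge\ell).
$$

Thus (5) and Lemma 6.1, applied to the bounded variable $X_T\wedge\ell$, give (16). We obtain $g_n\in\mathcal C(x)$ satisfying (17).

*Step 3: trimming the target.* On an extension of the probability space there is a random variable $Y$ with $q_Y=q$ and $E[Y\mid\mathcal F]\le X_T$. For bounded laws ordered as in (6), the existence of such a coupling is Strassen's theorem [23]. In general, apply that theorem to $X_T\wedge k$ and $q\wedge k$, and take a weak limit point of the joint laws. The inequalities

$$
E[(Y\wedge j)\phi(X_T)]\le E[(X_T\wedge j)\phi(X_T)],\qquad\phi\ge0\text{ bounded and continuous},
$$

hold in the limit for every $j$. They give $E[Y\mid X_T]\le X_T$. Finally, draw $Y$ from its conditional law given $X_T$.

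Put $Y_n:=Y-\eta_n(Y-\ell)^+$ and $q_n:=q_{Y_n}$. The map $z\mapsto(z-\eta_n(z-\ell)^+)\wedge y$ is increasing and concave. The conditional Jensen inequality therefore gives $f_n\succeq q_n$. Moreover, $q_n\le q$ and $q_n\wedge\ell=q\wedge\ell$.

Let $\widehat q_n$ be the right-continuous version of the increasing function $q_n+c_0\varepsilon_n\mathbb I_J$. For $y\le b$ we have $\widehat q_n\wedge y=q\wedge y$. For $y\ge b$ we have $\widehat q_n\wedge y\le q_n\wedge y+c_0\varepsilon_n$. Hence (17) shows that $g_n\succeq\widehat q_n$, and so $c(\widehat q_n)\le x$ for large $n$.

*Step 4: the gain exceeds the loss.* On $J_0$ we have $q_n=q$. By Fatou's lemma,

$$
(18)\qquad\liminf_{n\to\infty}\frac{V(\widehat q_n)-V(q_n)}{\varepsilon_n}\ge c_0\int_{J_0}\partial_yU(s,q(s))\,ds>0 .
$$

The functions $q_n$ and $q$ differ only where both are at least $\ell$. By (13) and the bound on $q$ from Step 1,

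$$
V(q)-V(q_n)\le C_3\int_0^1h(s)\log\frac{q(s)\vee\ell}{q_n(s)\vee\ell}\,ds .
$$

Passing from random variables to their quantile functions does not increase $L^r$ distances. Also, $(1-\eta_n)(Y\vee\ell)\le Y_n\vee\ell\le Y\vee\ell$. Hölder's inequality therefore gives

$$
V(q)-V(q_n)\le C_3\|h\|_p\,\|\mathbb I_{B_n}\log\zeta_n\|_r\le C_3\|h\|_p\,P[B_n]^{1/(2r)}\,\|\log\zeta_n\|_{2r}.
$$

By $(\mathrm N_{2r})$ and the Burkholder–Davis–Gundy inequality, $\|\log\zeta_n\|_{2r}=O(\varepsilon_n)$. So $V(q)-V(q_n)\le o(\varepsilon_n)$. Together with (18), this gives $V(\widehat q_n)>V(q)$ for large $n$, contradicting the optimality of $q$. □

PROOF OF THEOREM 4.2. Suppose that $P[0<X_T<H]>0$. Then there are an open ball $B$, a strictly larger concentric ball $B'$ with closure in $O$, and $b,\delta>0$ such that $g\ge b$ on $B'$ and the event

$$
A:=\{\Lambda_T\in B,\ \delta<X_T<b-\delta\}
$$

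has positive probability.

Choose a nonnegative $\phi\in C^2_c(\mathbb R^m)$ with $\phi=1/g$ on $B'$, and put

$$
\Gamma_u:=\phi(\Lambda_u),\qquad\chi_u:=\Gamma_u\theta_u+\Sigma_u^\top\nabla\phi(\Lambda_u).
$$

Then $\chi_u\to\chi_T$ in $L^1$ as $u\uparrow T$, and $\chi_T\ne0$ on $A$ by (15). Below, $t=T-h$ with $h\downarrow0$, and

$$
A_t:=\{\Lambda_t\in B,\ \delta<X_t<b-\delta\}.
$$

By continuity, $\liminf\mathbb I_{A_t}\ge\mathbb I_A$.

Let $e$ be an $\mathcal F_t$-measurable unit vector with $e^\top\chi_t=|\chi_t|$. Let $G$ be the bet obtained by stopping

$$
h^{-1/2}\int_t^{\cdot}e^\top\sigma_u^{-1}dS_u=h^{-1/2}\int_t^{\cdot}e^\top(\theta_u\,du+dW_u)
$$

at the first time $\tau$ at which it reaches $\pm1$, with $\tau=T$ if there is none. The martingale part is a rescaled Brownian motion, and the total variation of the drift tends to zero in $L^1$. Hence $(\tau-t)/h$ stays bounded away from zero in probability. By the product rule,

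$$
(19)\qquad
\begin{aligned}
E[\Gamma_TG;A_t]&=h^{-1/2}E\Big[\int_t^\tau e^\top\chi_u\,du;A_t\Big]+O(h)\\
&=\sqrt h\,\Big(E\Big[|\chi_t|\,\frac{\tau-t}h;A_t\Big]+o(1)\Big)\ \ge\ c_1\sqrt h
\end{aligned}
$$

for some $c_1>0$ and all small $h$. The term $O(h)$ comes from the drift of $\Gamma$.

Compare $X$ with the strategy that switches on $A_t$ to the bet $\delta G$. Put $\ell:=\sup_{B'}g$ and $f:=X_T\wedge\ell$. On $A_t\cap\{\Lambda_T\in B'\}$, the success ratio of the new strategy is $\Gamma_T(X_t+\delta G)$, and that of $X$ is at most $\Gamma_Tf$. All these variables are uniformly bounded on $A_t$, and Chebyshev's inequality gives $P[A_t,\Lambda_T\notin B']=O(h)$. The optimality of $X$ therefore implies

$$
\delta E[\Gamma_TG;A_t]\le E[(\Gamma_T-\Gamma_t)(f-X_t);A_t]+E[\Gamma_t(f-X_t);A_t]+O(h).
$$

The first term on the right is $o(\sqrt h)$. Indeed, $\|\Gamma_T-\Gamma_t\|_2=O(\sqrt h)$, we have $X_t=X_t\wedge\ell$ on $A_t$, and $X_t\wedge\ell\to f$ in $L^2$.

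By (5), the second term is at most $E[\Gamma_t(1-\zeta_t)f;A_t]$. This is at most $o(\sqrt h)$ by Lemma 6.1, applied with $r=1$ and $\varepsilon_n=\sqrt{h_n}$ along any sequence $h_n\downarrow0$.

These bounds contradict (19). Hence the success ratio of $X$ is the indicator of $\{X_T\ge H\}$. For every strategy, the probability of success is at most the expected success ratio, so $X$ also maximizes that probability. □
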